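\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SMod}{\mathrm{SMod}}

\begin{document}

\title[Three involutions in every genus at least four]{The Mapping Class Group Is Generated by Three Involutions in Every Genus at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the mapping class groups of the closed oriented surfaces of genus $4$ and $5$ are generated by three involutions. These were the last two undecided cases, so three involutions suffice exactly when the genus is at least $4$. We also show that the mapping class group of the closed nonorientable surface of genus $g\geq 18$ is generated by two torsion elements, of orders $2$ and $g$.
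\end{abstract}

\section{Introduction}

Write $S_g$ for the closed oriented surface of genus $g$, and $\Mod(S_g)$ for the group of isotopy classes of its orientation-preserving homeomorphisms. Write $N_g$ for the connected sum of $g$ projective planes, and $\Mod(N_g)$ for the group of isotopy classes of all its homeomorphisms. An involution is an element of order $2$.

McCarthy and Papadopoulos \cite{MP} proved that involutions generate $\Mod(S_g)$ when $g\geq 3$. This fails for $g=1,2$. Luo \cite{Lu} found a generating set of $12g+6$ involutions and asked for a bound independent of $g$. Brendle and Farb \cite{BF} obtained the bound $6$. Kassabov \cite{Ka} lowered it to $5$ for $g\geq5$ and to $4$ for $g\geq 7$.

Two involutions generate only a dihedral group, so at least three are needed. Korkmaz \cite{Ko3} proved that three suffice for $g\geq 8$ and four suffice for $g\geq 3$. Yildiz \cite{Yi} reached three for $g\geq 6$. In the other direction, Guo and Sun \cite{GS} recently proved that $\Mod(S_3)$ is not generated by three involutions.

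For $\Mod(N_g)$, Szepietowski \cite{Sz} gave generating sets of three elements and of four involutions. Le\'sniak and Szepietowski \cite{LS} proved that three torsion elements suffice when $g\neq 4$. Altun\"oz, Pamuk and Yildiz \cite{APY} obtained two generators for $g\geq 19$ and three involution generators for $g\geq 26$. Aybak and Ozden \cite{AO} obtained two generators for $g\geq 13$. Each of these generating pairs contains an element of infinite order.

To our knowledge, two questions have remained open: whether three involutions generate $\Mod(S_4)$ and $\Mod(S_5)$, and whether two torsion elements generate $\Mod(N_g)$ for large $g$. We approach both with the idea that Du \cite{Du} used for the extended mapping class group. A symmetry of the surface stays an involution when it is multiplied by a mapping class that it inverts. A relation among the original symmetries then turns into a difference of two twists, and such differences can be spread over the surface. Both answers are positive.

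\begin{theorem}\label{A}
The groups $\Mod(S_4)$ and $\Mod(S_5)$ are generated by three involutions. Consequently, the least number of involutions generating $\Mod(S_g)$ is $3$ for every $g\geq 4$, and is $4$ for $g=3$.
\end{theorem}

\begin{theorem}\label{B}
For $g\geq 18$, the group $\Mod(N_g)$ is generated by an element of order $2$ and an element of order $g$. It is also generated by three involutions.
\end{theorem}

The second sentence of Theorem \ref{A} follows from the first together with \cite{Ko3,Yi,GS}. We do not claim that the bound $18$ is sharp.

\section{Preliminaries}

\textbf{Notations:}

(a) In a product of mapping classes the rightmost factor acts first. Curves and homeomorphisms are usually identified with their isotopy classes.

(b) On an oriented surface, the right-handed Dehn twist about a curve $b,c,u,\dots$ is written $B,C,U,\dots$.

(c) We say that $f$ \emph{inverts} $h$ if $fhf^{-1}=h^{-1}$. If moreover $f^2=1$, then $(fh)^2=1$.

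The next two statements are standard; see Chapters 3--5 of \cite{FM}.

\begin{lemma}\label{rel}
(1) If $f\in\Mod(S_g)$ and $f(c)=d$, then $fCf^{-1}=D$.

(2) If $c$ and $d$ are disjoint, then $CD=DC$. If they meet once, then $CDC=DCD$ and $CD(c)=d$.

(3) Let $d_1,d_2,d_3$ be a chain whose regular neighborhood has boundary curves $z,z'$. Put $\Omega=D_1D_2D_1D_3D_2D_1=D_3D_2D_3D_1D_2D_3$. Then $\Omega(d_i)=d_{4-i}$ and $\Omega^2=ZZ'$.
\end{lemma}

\begin{theorem}[Humphries, Powell, Harer]\label{hum}
Let $g\geq 3$, let $c_1,\dots,c_{2g}$ be a chain on $S_g$, and let $b$ be a boundary curve of a regular neighborhood of $c_1\cup c_2\cup c_3$. Then $B,C_1,\dots,C_{2g}$ generate $\Mod(S_g)$, and this group is perfect. The same holds for the surface of genus $g$ with one boundary component.
\end{theorem}

We handle differences of twists with the following observation.

\begin{lemma}\label{diff}
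Let $\mathcal S$ be a subset of a group. Suppose $\mathcal S$ is the vertex set of a connected graph in which adjacent elements commute. If a subgroup $G$ contains $s^{-1}t$ for all adjacent $s,t$, then $G$ contains every word in $\mathcal S$ of exponent sum zero. In particular $G$ contains the commutator subgroup of $\langle\mathcal S\rangle$.
\end{lemma}

\begin{proof}
Let $H\leq G$ be generated by the elements $s^{-1}t=ts^{-1}$ with $s,t$ adjacent. Multiplying along paths shows that $s^{-1}t$ and $st^{-1}$ lie in $H$ for all $s,t\in\mathcal S$. For $r\in\mathcal S$ we have
$$r(s^{-1}t)r^{-1}=(rs^{-1})(tr^{-1}),\qquad r^{-1}(ts^{-1})r=(r^{-1}t)(s^{-1}r).$$
So $H$ is normal in $\langle\mathcal S\rangle$, and all elements of $\mathcal S$ have the same image in the quotient.
\end{proof}

Let $G\leq\Mod(S_g)$. Form a graph whose vertices are the nonseparating curves, joining $c$ to $d$ when they are disjoint and $CD^{-1}\in G$. We call its connected components the \emph{classes} of $G$.

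\begin{lemma}\label{class}
Let $K$ be a class of $G$.

(1) An element of $G$ which sends one curve of $K$ into $K$ preserves $K$.

(2) If $c,d\in K$, then $C^{\pm1}(d)\in K$.
\end{lemma}

\begin{proof}
By Lemma \ref{rel}(1), $G$ acts on the graph, which gives (1). If $x,y\in K$ are adjacent, then $XY^{-1}=Y^{-1}X$ lies in $G$ and fixes $x$, so it preserves $K$. Both $CD^{-1}$ and $C^{-1}D$ are products of such elements. They send $d$ to $C(d)$ and $C^{-1}(d)$.
\end{proof}

View $S_g$ as the double cover of the sphere branched over $2g+2$ points, with deck transformation $\iota$. By an \emph{arc} we mean an embedded arc in the sphere which joins two branch points and contains no others. Its preimage is a nonseparating curve, denoted by the same letter, and the half twist about the arc lifts to the Dehn twist about this curve. An embedded path of arcs lifts to a chain.

Let $\SMod(S_g)$ be the centralizer of $\iota$. By Birman and Hilden \cite{BH}, $\SMod(S_g)/\langle\iota\rangle$ is the mapping class group of the marked sphere. Moreover, $\SMod(S_g)$ is generated by the twists about the arcs of any embedded path through all branch points.

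If three arcs $c,d,e$ bound a triangle with no branch point inside, then $e=C^{\pm1}(d)$. By Lemma \ref{class}, a class containing two sides of such a triangle contains the third. We call this the \emph{triangle rule}.

\begin{lemma}\label{crit}
Let $g\geq3$ and $G\leq\Mod(S_g)$. Suppose that $G$ preserves one of its classes $K$, and that $K$ contains the arcs of an embedded tree whose vertices are all the branch points. If $G$ and $\SMod(S_g)$ together generate $\Mod(S_g)$, then $G=\Mod(S_g)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated by the twists about the curves of $K$. By repeatedly sliding an edge along a neighboring edge, we can turn the tree into a path. By the triangle rule the edges stay in $K$. Hence $\SMod(S_g)\leq\Lambda$. Since $G$ normalizes $\Lambda$, it follows that $\Lambda$ is normal in $\Mod(S_g)$. It contains a nonseparating twist, so $\Lambda=\Mod(S_g)$. By Lemma \ref{diff}, $G$ contains $[\Lambda,\Lambda]=\Mod(S_g)$.
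\end{proof}

\begin{lemma}\label{lift}
Let $\varphi$ be an orientation-preserving homeomorphism of the sphere, of order $2$, which permutes the branch points and fixes some point that is not a branch point. Then both lifts of $\varphi$ to $S_g$ are involutions.
\end{lemma}

\begin{proof}
The square of a lift is a deck transformation. It fixes the two preimages of the fixed point, so it is the identity.
\end{proof}

We now fix a model for $g=4,5$. The sphere is $\mathbb C\cup\{\infty\}$, with coordinate $w$. The branch points are:
\begin{itemize}
\item the six points $r_k=\exp((2k-1)\pi i/6)$, where $k\in\mathbb Z/6$;
\item the points $r_1/8$ and $r_4/8=-r_1/8$, and their reciprocals;
\item if $g=5$, also $0$ and $\infty$.
\end{itemize}
Let $e_k$ be the short arc of the unit circle from $r_k$ to $r_{k+1}$, and let $n_k$ be the straight chord from $r_{k-1}$ to $r_{k+1}$. Note that $e_1,e_2,n_2$ bound a triangle with no branch point inside.

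Choose a continuous function $\theta$ with $\theta(1/r)=\theta(r)$, which is $0$ on $[0,\frac14]$, is strictly increasing on $[\frac14,\frac12]$, and is $1$ on $[\frac12,1]$. Define
$$\tau(w)=1/w,\qquad \delta(w)=\exp\bigl(\pm 2\pi i\,\theta(|w|)/3\bigr)\,w .$$
Thus $\delta$ turns the middle annulus through a third of a revolution and is the identity near the poles. It shifts the indices of $e_k$ and $n_k$ by $\pm2$. We choose the sign so that $\delta^3$ is the right-handed twist about $|w|=\frac13$ times the left-handed twist about $|w|=3$.

On the sphere, $\tau$ and $\tau\delta$ have order $2$. They fix $1$ and $\exp(\mp\pi i/3)$ respectively, and these are not branch points. Lift $\tau$ and $\delta$ to $S_g$, keeping their names. By Lemma \ref{lift}, for any choice of lifts, $\tau$ is an involution which inverts $\delta$.

\section{The main result and the proof}

We describe three involutions $\tau,\tau',\rho$. The arcs used are shown in Figure 1.

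\begin{center}
\begin{tikzpicture}[scale=1.05,every node/.style={font=\scriptsize}]
\begin{scope}
\draw[dashed] (0,0) circle (1.4);
\foreach \k in {1,...,6}{\coordinate (r\k) at ({60*\k-30}:1.4); \fill (r\k) circle (1.5pt);}
\node at (30:1.65){$r_1$};\node at (90:1.15){$r_2$};\node at (150:1.63){$r_3$};
\node at (217:1.62){$r_4$};\node at (270:1.62){$r_5$};\node at (330:1.65){$r_6$};
\draw[thick] (210:0.3)--(30:0.3); \fill (210:0.3) circle (1.5pt); \fill (30:0.3) circle (1.5pt);
\node at (0.35,-0.25){$c_5=u$};
\draw[thick] (r1)--(r3)--(r5); \draw[thick] (r5) arc (270:330:1.4);
\node at (0,0.52){$c_9$};\node at (-0.85,-0.35){$c_8$};\node at (300:1.62){$c_7$};
\draw[thick] (r2) .. controls (125:2.7) and (175:2.7) .. (r4); \node at (150:2.22){$c_3$};
\draw[thick] (r2)--(0.8,1.9)--(1.7,1.9); \fill (0.8,1.9) circle (1.5pt); \fill (1.7,1.9) circle (1.5pt);
\node at (0.25,1.8){$c_2$};\node at (1.25,2.1){$c_1=v$};
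\node at (0,-2.6){$g=4$};
\end{scope}
\begin{scope}[xshift=5.3cm]
\draw[dashed] (0,0) circle (1.4);
\foreach \k in {1,...,6}{\coordinate (s\k) at ({60*\k-30}:1.4); \fill (s\k) circle (1.5pt);}
\node at (30:1.65){$r_1$};\node at (90:1.62){$r_2$};\node at (150:1.65){$r_3$};
\node at (210:1.65){$r_4$};\node at (270:1.2){$r_5$};\node at (330:1.65){$r_6$};
\draw[thick] (s6)--(s4)--(s1)--(s3); \draw[thick] (s3) arc (150:90:1.4);
\fill (0,0) circle (1.5pt); \fill (210:0.5) circle (1.5pt); \fill (30:0.5) circle (1.5pt);
\node at (0.3,-0.88){$c_1$};\node at (-0.92,-0.3){$c_2$};\node at (-0.33,0.05){$c_3$};
\node at (0.33,-0.05){$c_4$};\node at (0.92,0.3){$c_5$};\node at (0,0.87){$c_6$};\node at (120:1.62){$c_7$};
\draw[thick] (s5)--(0,-2)--(1.6,-2);
\foreach \x in {0,0.8,1.6}{\fill (\x,-2) circle (1.5pt);}
\node at (-0.22,-1.72){$d_1$};\node at (0.4,-1.82){$d_2$};\node at (1.2,-1.82){$d_3$};
\node at (0,-2.6){$g=5$};
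\end{scope}
\end{tikzpicture}

Figure 1 (not to scale)
\end{center}

\emph{The involution $\rho$ for $g=4$.} Let $u$ be the segment from $r_4/8$ to $r_1/8$, and put $v=\tau(u)$. Set
$$c_1=v,\quad c_3=\tau(n_4),\quad c_5=u,\quad c_7=e_5,\quad c_8=n_4,\quad c_9=n_2 .$$
The arc $c_3$ joins $r_2$ to $r_4$ outside the unit circle. Let $c_2$ join an endpoint of $v$ to $r_2$, with interior outside the unit circle and disjoint from $v\cup c_3$. Then $c_1c_2c_3$, $c_5$ and $c_7c_8c_9$ are three disjoint paths. Connect them by arcs $c_4,c_6$ to form one embedded path $c_1\cdots c_9$ through all ten branch points.

Up to homeomorphism this path is a symmetric segment of the real line, and a half turn reverses it. By Lemma \ref{lift} we get an involution $\rho_0\in\SMod(S_4)$ with $\rho_0(c_i)=c_{10-i}$. Let $b$ be a boundary curve of a regular neighborhood of the chain $c_1,c_2,c_3$. It meets $c_4$ once and misses the other $c_i$. Define $\rho=B\rho_0B^{-1}$. Then
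\begin{equation}\label{rho4}
\rho(c_i)=c_{10-i}\qquad (i\neq4,6).
\end{equation}

\emph{The involution $\rho$ for $g=5$.} The branch points divide the diameter from $r_4$ to $r_1$ into four arcs. Call them $c_2,c_3,c_4,c_5$ in this order, and set
$$c_1=n_5,\qquad c_6=n_2,\qquad c_7=e_2 .$$
Then $c_1\cdots c_7$ is an embedded path in the closed unit disc which misses $r_5$. Put $d_2=\tau(c_3)$ and $d_3=\tau(c_4)$. Extend them, outside the unit circle, to an embedded path $d_1d_2d_3$ starting at $r_5$.

These two paths are disjoint and contain all twelve branch points. Up to homeomorphism they are symmetric segments of the extended real line centered at $0$ and $\infty$, so one half turn reverses both. Let $z,z'$ and $\Omega$ be as in Lemma \ref{rel}(3). Since $\iota$ exchanges $z$ and $z'$, one of the two lifts of the half turn also exchanges them. Call this involution $\rho_0$. It commutes with $\Omega$, and
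$$\rho_0(\Omega Z^{-1})\rho_0=\Omega Z'^{-1}=(\Omega Z^{-1})^{-1}.$$
Therefore $\rho=\rho_0\,\Omega Z^{-1}$ is an involution. It satisfies
\begin{equation}\label{rho5}
\rho(c_i)=c_{8-i}\quad(1\leq i\leq7),\qquad \rho(d_j)=d_j\quad(1\leq j\leq 3).
\end{equation}

\emph{The involution $\tau'$.} Put
$$\Delta=\begin{cases}U&(g=4),\\ C_3C_4^2&(g=5),\end{cases}\qquad \bar\Delta=\tau\Delta\tau,\qquad \Phi=\Delta\bar\Delta^{-1}.$$
The elements $\Delta,\bar\Delta,\delta$ commute with one another, and $\tau$ inverts $\Phi$. In both genera $\Delta^2$ projects to the right-handed twist about $|w|=\frac13$. For $g=5$ this is because $(C_3C_4^2)^2=(C_3C_4)^3$. So $\delta^3$ equals $\Phi^2$ or $\iota\Phi^2$. Replacing $\delta$ by $\iota\delta$ if necessary, we arrange that
\begin{equation}\label{cube}
\delta^3=\Phi^2 .
\end{equation}
Since $\tau$ inverts $\delta\Phi^{-1}$, the element $\tau'=\tau\delta\Phi^{-1}$ satisfies $\tau'^2=1$. It moves $r_1$, so it is an involution.

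\begin{theorem}\label{main}
For $g=4$ and $g=5$ we have $\Mod(S_g)=\langle\tau,\tau',\rho\rangle$.
\end{theorem}

\begin{remark}
In \cite{Du,Ko3,Yi} the product of two of the symmetries is a periodic rotation. Here $\tau\tau'$ has infinite order: it is a cube root of $\Phi^{-1}$. So two generators supply both a threefold symmetry and a product of twists, and the third generator can be chosen with much more freedom.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $G=\langle\tau,\tau',\rho\rangle$. The argument has four steps.

Step 1. The elements $\Phi$ and $\delta$ lie in $G$. Thus $G=\langle\tau,\delta,\Phi,\rho\rangle$.

Step 2. There is a class $K$ of $G$ preserved by $\delta$ and $\rho$. It contains $u,v$ if $g=4$, and $c_3,c_5$ if $g=5$.

Step 3. The class $K$ is preserved by $G$ and contains the arcs of an embedded tree whose vertices are all the branch points.

Step 4. The groups $G$ and $\SMod(S_g)$ together generate $\Mod(S_g)$.

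The theorem then follows from Lemma \ref{crit}.

\medskip
The proof of Step 1:

By \eqref{cube}, $(\tau\tau')^3=\delta^3\Phi^{-3}=\Phi^{-1}$. Hence $\Phi\in G$, and $\delta=\tau\tau'\Phi\in G$.

\medskip
The proof of Step 2:

If $g=4$, then $UV^{-1}=\Phi\in G$. So $u$ and $v$ lie in one class $K$. Both $\delta$ and $\rho$ fix $u$, so they preserve $K$ by Lemma \ref{class}.

If $g=5$, then \eqref{rho5} gives $\rho\bar\Delta\rho=\bar\Delta$ and $\rho\Delta\rho=C_5C_4^2$. Hence $G$ contains
$$\Phi\,(\rho\Phi\rho)^{-1}=C_3C_4^2\,\bar\Delta^{-1}\bar\Delta\,C_4^{-2}C_5^{-1}=C_3C_5^{-1}.$$
So $c_3$ and $c_5$ lie in one class $K$. Since $\delta(c_3)=c_3$ and $\rho(c_3)=c_5$, both $\delta$ and $\rho$ preserve $K$.

\medskip
The proof of Step 3:

Let $g=4$. Since $\tau(u)=v$ and $\Phi(u)=u$, the whole group $G$ preserves $K$. By \eqref{rho4}, $K$ contains $\rho(v)=n_2$. It then contains $n_4=\delta^{\pm1}(n_2)$, and therefore also
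$$c_2=\rho(n_4),\qquad c_3=\tau(n_4),\qquad e_5=\rho(c_3).$$
Applying powers of $\delta$ to $e_5$ gives $e_1,e_3\in K$. The triangle rule for $e_1,n_2$ gives $e_2\in K$, so every $e_k$ lies in $K$. The required tree has the edges
$$e_1,\dots,e_5,\quad c_2,\ v,\quad \tau(c_2),\ u .$$

Let $g=5$. One of the arcs $\delta^{\pm1}(c_5)$ joins $r_1/8$ to $r_3$ inside the sector $\pi/6\leq\arg w\leq5\pi/6$. After a small isotopy it meets $c_5$ only at $r_1/8$. Together with $c_5$ and $n_2$ it bounds a triangle with no branch point inside. Hence $c_6=n_2\in K$, and so $c_2=\rho(c_6)\in K$.

The same argument in the opposite sector, with $c_2$ in place of $c_5$, gives $c_1=n_5\in K$. Thus $e_2=c_7=\rho(c_1)\in K$. The triangle rule for $e_2,n_2$ gives $e_1\in K$. Applying powers of $\delta$, we find that every $e_k$ lies in $K$. Now $\tau$ permutes the $e_k$ and $\Phi$ fixes them, so $G$ preserves $K$. The required tree has the edges
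$$e_1,\dots,e_5,\quad c_2,\ c_3,\ c_5,\quad \tau(c_2),\ \tau(c_3),\ \tau(c_5).$$

\medskip
The proof of Step 4:

Let $H=\langle G,\SMod(S_g)\rangle$. If $g=4$, then $H$ contains $\rho\rho_0=BB'^{-1}$, where $b'=\rho_0(b)$. The curve $b'$ is disjoint from $c_4$. By Lemma \ref{rel}(2), the element $C_4BB'^{-1}\in H$ sends $c_4$ to $b$. Hence $B\in H$, and $H=\Mod(S_4)$ by Theorem \ref{hum}.

If $g=5$, then $\rho_0$ and $\Omega$ lie in $\SMod(S_5)$, so $Z=\rho^{-1}\rho_0\Omega\in H$. Extend $d_1d_2d_3$ to a path through all branch points. Theorem \ref{hum}, applied to the first ten curves of this chain, gives $H=\Mod(S_5)$.
\end{proof}

\begin{remark}
Involutions obtained by multiplying a symmetry by a difference of twists appear in \cite{MP,Lu,BF}. Keeping track of the pairs of curves with $CD^{-1}\in G$ is a method of Korkmaz \cite{Ko2,Ko3}, also used in \cite{Du}. For $g=4$ the element $\tau\tau'$ is a two-curve version of the roots of Dehn twists discovered by Margalit and Schleimer \cite{MS}.
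\end{remark}

\section{The nonorientable case}

Regard $N_g$ as a round sphere with $g$ crosscaps equally spaced on the equator and indexed by $\mathbb Z/g$. In this section $\sigma$ is the rotation $i\mapsto i+1$, and $\tau$ is the reflection in a plane through the poles with $i\mapsto1-i$. So $\sigma$ has order $g$, and $\tau$ inverts $\sigma$. The \emph{window} $[i,j]$ is a disc neighborhood of the equatorial segment from $i$ to $j$, together with its crosscaps.

Let $a_i$ be the curve which follows the equator through the crosscaps $i,i+1$ and returns to the north of them. Define $b_i$ in the same way from the crosscaps $i-1,i,i+1,i+2$. Consecutive curves $a_i$ form a chain, and $b_i$ is a boundary curve of a regular neighborhood of $a_{i-1}\cup a_i\cup a_{i+1}$. The twists $A_i,B_i$ are taken right-handed along the return arcs, for the orientation of the sphere. Let $\mu_i$ be the crosscap transposition, that is, the half twist exchanging the crosscaps $i$ and $i+1$.

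Conjugation by $\sigma$ raises all indices by one. Conjugation by $\tau$ sends $A_i,B_i,\mu_i$ to $A_{-i}^{-1},B_{-i}^{-1},\mu_{-i}^{-1}$. Elements supported in disjoint windows commute, and $A_i$ commutes with $B_i$. The braid relation holds for $(\mu_i,\mu_{i+1})$. It also holds for $(A_i,A_{i+1})$ and $(B_i,B_{i+3})$, since the two curves meet once, at a crossing of their return arcs.

\begin{theorem}[\cite{PS,St2} and \cite{Ko1,St1}]\label{known}
Let $g\geq7$. The elements $A_i,B_i,\mu_i$ generate $\Mod(N_g)$. The commutator subgroup $\mathcal T$ of $\Mod(N_g)$ is perfect and has index $2$. It consists of the elements acting on $H_1(N_g;\mathbb R)$ with determinant $1$.
\end{theorem}

Let $g\geq18$. If $g\not\equiv1\pmod4$, put
$$m=8,\qquad X=\mu_{-3}\,A_0B_0\,\mu_3 .$$
If $g\equiv1\pmod 4$, take a $\tau$-invariant disc in the window $[-2,3]$ which contains the crosscaps $-2,-1,2,3$ and passes north of the window $[0,1]$. Identify it with the window $[-1,2]$, respecting $\tau$, the order of the crosscaps and the orientation of the sphere. Let $A',B'$ be the resulting copies of $A_0,B_0$, and put
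$$m=10,\qquad X=\mu_{-4}\,\mu_0\,A'B'\,\mu_4 .$$
In both cases $g\geq2m+1$, and $X$ is supported in a window with $m$ crosscaps. The factors of $X$ commute and $\tau$ inverts $X$, so $(\tau X)^2=1$.

\begin{proof}[Proof of Theorem \ref{B}]
We show that $G=\langle\sigma,\tau X\rangle$ is $\Mod(N_g)$. The three involutions $\tau,\tau\sigma,\tau X$ then generate as well. Put $X_i=\sigma^iX\sigma^{-i}$ and $\Gamma=\langle X_i: i\in\mathbb Z/g\rangle$. There are three steps.

Step 1. The group $\Gamma$ contains $\mathcal T$.

Step 2. The group $G$ contains $\mathcal T$.

Step 3. The group $G$ contains an element outside $\mathcal T$.

\medskip
The proof of Step 1:

We use the following elementary fact, in the spirit of the computations in \cite{Ko3,APY}.

$(*)$ If $p_1,\dots,p_n$ commute with each other and with $s_1,\dots,s_n$, then $\langle p_1s_1,\dots,p_ns_n\rangle$ and $\langle s_1,\dots,s_n\rangle$ have the same commutator subgroup.

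Note also that $sts=tst$ implies $st^{-1}=t^{-1}s^{-1}ts$, and that $\sigma$ normalizes $\Gamma$.

Put $k=m/2-1$. Among the factors of $X_0$ and $X_{m-1}$, the only pair which does not commute is $\mu_k,\mu_{k+1}$. By $(*)$, $\mu_k\mu_{k+1}^{-1}\in\Gamma$. Hence $\mu_i\mu_j^{-1}\in\Gamma$ for all $i,j$. The commutation graph of the $\mu_i$ is connected. By Lemma \ref{diff}, $\Gamma$ contains every word in the $\mu_i$ of exponent sum zero.

The element $X$ is supported on disjoint discs with crosscaps. One carries a copy of $A_0B_0$, and each of the other $r=k-1$ carries a half twist. A braid of the crosscaps moves these discs to consecutive windows. So some word in the $\mu_i$ conjugates $X$ to $A_0B_0\mu_3\mu_5$ if $r=2$, and to $A_0B_0\mu_3\mu_5\mu_7$ if $r=3$. As $\mu_3$ commutes with this product, the word may be taken to have exponent sum zero. It follows that
\begin{equation}\label{AB}
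A_iB_i\mu_j^{\,r}\in\Gamma\quad\text{for all }i,j.
\end{equation}

Apply $(*)$ to $A_0B_0\mu_8^r$ and $A_3B_3\mu_8^r$. This gives $B_0B_3^{-1}\in\Gamma$, and then \eqref{AB} gives $A_0A_3^{-1}\in\Gamma$. Apply $(*)$ to $A_0A_3^{-1}$ and $A_4A_7^{-1}$. This gives $A_3A_4^{-1}\in\Gamma$, so $A_iA_j^{-1}\in\Gamma$ for all $i,j$. In particular $\Gamma$ contains
$$A_1A_9^{-1},\ \dots,\ A_6A_9^{-1},\qquad B_2A_9\mu_{11}^r .$$
By $(*)$, it contains the commutator subgroup of $\langle A_1,\dots,A_6,B_2\rangle$. This group is perfect, by Theorem \ref{hum} applied to a regular neighborhood of $a_1\cup\dots\cup a_6$. Thus all $A_i$ and $B_i$ lie in $\Gamma$.

Let $\Gamma_0\leq\Gamma$ be generated by all $A_i$, $B_i$ and $\mu_i^{-1}\mu_{i+1}$. Each of these generators commutes with some $\mu_l$. Conjugating it by $\mu_j^{\pm1}$ is therefore the same as conjugating it by $\mu_j^{\pm1}\mu_l^{\mp1}$, which lies in $\Gamma_0$ by Lemma \ref{diff}. By Theorem \ref{known}, $\Gamma_0$ is normal in $\Mod(N_g)$ with cyclic quotient. Hence $\mathcal T\leq\Gamma_0\leq\Gamma$.

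\medskip
The proof of Step 2:

As in \cite{Du}, the dihedral relation becomes
$$(\tau X)\,\sigma^{-j}\,(\tau X)\,\sigma^{-j}=X_0^{-1}X_j .$$
So $G$ contains every $X_i^{-1}X_j$. Since $g\geq2m+1$, the element $X_i$ commutes with $X_{i+m}$ and $X_{i+m+1}$. Hence the commutation graph of the $X_i$ is connected. By Lemma \ref{diff} and Step 1, $G\geq[\Gamma,\Gamma]\geq[\mathcal T,\mathcal T]=\mathcal T$.

\medskip
The proof of Step 3:

The space $H_1(N_g;\mathbb R)$ is spanned by the cores $x_i$ of the crosscaps, with the single relation $\sum x_i=0$. We have $\sigma(x_i)=x_{i+1}$ and $\tau(x_i)=-x_{1-i}$. Dehn twists have determinant $1$, and each $\mu_i$ has determinant $-1$. If $g$ is even, then $\det\sigma=-1$. If $g$ is odd, then $\det(\tau X)=(-1)^{(g-1)/2+r}=-1$, because $r=2$ for $g\equiv3$ and $r=3$ for $g\equiv1\pmod4$.

Since $\mathcal T$ has index $2$, we conclude that $G=\Mod(N_g)$.
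\end{proof}

\end{document}
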